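# Global EDF and Fixed-Priority Schedulability of Sporadic Tasks Are Undecidable in Dense Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of sporadic tasks is schedulable if no legal sequence of job releases leads to a deadline miss. On several processors, this property is decidable when jobs are released at integer dates. With real-valued dates, it is known to be decidable for fixed priorities when no deadline exceeds its period. We show that with arbitrary deadlines it is undecidable, both for global EDF and for global fixed priorities. The proof studies the frequency with which a processor is free. For fixed priorities on $m$ processors the boundary is exact: a corner-point argument decides systems of $m+1$ tasks, and $m+2$ tasks give undecidability.

## 1 Introduction

The sporadic task model [15] is a standard description of recurrent real-time workloads. A task is given by three integers: an execution time, a relative deadline, and a minimal separation between releases, called its period. The basic verification question is whether a given scheduler meets all deadlines, whatever the release dates. On multiprocessors, the two most studied schedulers are global fixed-priority scheduling and global earliest-deadline-first (EDF), and most known tests for them are only sufficient [6].

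Exact tests exist when releases are restricted to integer dates. Baker and Cirinei [1] reduced the question to reachability in a finite automaton, for arbitrary deadlines, and polynomial space suffices [3, 8]. Releases triggered by external events, however, need not lie on a grid. For real-valued dates, Sun and Lipari [17] modelled fixed-priority scheduling by linear hybrid automata, and proved decidability when deadlines do not exceed periods. To our knowledge, decidability for arbitrary deadlines has remained open for both schedulers.

In this paper we answer this question negatively. We start from an idea of Bertrand, Bouyer, Brihaye and Stainer [2]. They measure a run of a timed automaton by its *frequency*, the long-run share of time spent in distinguished locations. For one clock, they compute extremal frequencies by contracting runs to the corner-point abstraction of [5]. We apply this view to the instants at which a processor is free, because their least frequency determines whether one more task with a long deadline can be added. With $m$ tasks on $m$ processors, runs can be contracted to integer ones. With one further task contraction fails, and we show that the least frequency can then encode an undecidable problem.

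Undecidability was known for richer models, such as automata with stopwatches [10] and task automata [7, 13]. There a finite control tests clocks and dictates the releases. Sporadic tasks have no control and no tests: each may delay its next release at any time, independently of the others. The strongest lower bounds we know of for them are PSPACE-hardness results, for schedulers that are part of the input [8] and for the feasibility of tasks with precedence graphs [4]. Our reduction borrows two classical devices: restarting a probabilistic automaton to obtain a long-run average problem [14], and expressing linear constraints by flows with paired arcs [12].

Our contributions are as follows. We first show that, under fixed priorities, integer dates suffice for $m+1$ tasks. We then prove that the threshold problem for the frequency of free time is undecidable for $m+1$ tasks. Finally we deduce that schedulability of $m+2$ tasks is undecidable under fixed priorities, deadline-monotonic priorities and EDF. For fixed priorities, one deadline larger than its period is enough.

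## 2 Definitions and preliminaries

This section presents the task model, relates deadlines to frequencies, and compares dense time with discrete time.

### 2.1 Sporadic tasks and frequencies

**Definition 1.** A *task* is a triple $(C,D,T)$ of positive integers, and a *system* is a finite family of tasks. A *run* gives each task a finite or infinite sequence of jobs. Each job has a release date in $\mathbb R_+$ and an execution time in $(0,C]$. Consecutive releases of a task are at least $T$ apart, and a job released at $r$ has deadline $r+D$.

We also use rational parameters, since time can be rescaled. A job is *pending* from its release until its completion. Only the oldest pending job of each task is eligible for execution. At every instant, the scheduler executes the $m$ eligible jobs of highest priority, or all of them if there are fewer. Preemption and migration are free.

Under *fixed priorities*, an order on the tasks is given. It is *deadline-monotonic* if it follows increasing values of $D$. Under *EDF*, earlier deadlines come first; our results hold for any tie-breaking rule. A system is *schedulable* if, in every run, every job completes by its deadline.

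**Definition 2.** An instant is *free* in a run $\varrho$ if fewer than $m$ jobs are executing. Writing $\mathsf{Free}$ for the set of free instants and $|\cdot|$ for Lebesgue measure, the *frequency* of $\varrho$ is
$$\mathsf{freq}(\varrho)=\limsup_{t\to\infty}\ |\mathsf{Free}\cap[0,t]|\,/\,t .$$

**Lemma 1 (From frequencies to deadlines).** *Let $\mathcal S$ be a system with fixed priorities. Add a task $(C,D,T)$ of lowest priority, and let $\eta=C/T$.*

1. *If some run of $\mathcal S$ has frequency less than $\eta$, then the new task misses a deadline when it is released periodically along that run, with execution time $C$.*
2. *If $|\mathsf{Free}\cap J|\ge\eta|J|-\beta$ for all runs of $\mathcal S$ and all bounded intervals $J$, then each job of the new task completes within $T+\beta/\eta$ of its release.*

*Proof.* The new task executes exactly at the free instants of $\mathcal S$ at which it has a pending job. In the first case its backlog is therefore unbounded. In the second case, consider the $k$-th job of a busy period of the task starting at $t$. It is released at $t+(k-1)T$ or later, and $[t,t+kT+\beta/\eta]$ contains at least $kC$ units of free time. ∎

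### 2.2 Comparison with discrete time

A run is *discrete* if its release dates and execution times are integers. For fixed priorities and for EDF, it is decidable whether some discrete run misses a deadline [1]. The next proof is a contraction in the spirit of [2], carried out with the threshold rounding of [11].

**Theorem 1.** *Under fixed priorities, a system of at most $m+1$ tasks is schedulable if and only if no discrete run misses a deadline. Its schedulability is thus decidable.*

*Proof.* If some task has $C>\min(D,T)$, a discrete run misses a deadline. Otherwise, jobs of the first $m$ tasks execute from their release without interruption, and only the last task $(C,D,T)$ can fail.

Suppose that the $(k+1)$-th job of a busy period starting at $t$ fails. Then $J=[t,t+kT+D)$ contains less than $(k+1)C$ units of time left free by the first $m$ tasks. This remains true when their jobs get maximal execution times.

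For $\theta\in[0,1)$, move each of their releases $r$ to $\lceil r-\theta\rceil$. Separations are preserved. For an integer $z$, the interval $[z,z+1)$ is free in the new run exactly when $z+\theta$ was free in the old one. Averaging over $\theta$ gives a value for which $J$ has fewer than $(k+1)C$ free points in $\theta+\mathbb Z$. Releasing the last task periodically from $\lceil t-\theta\rceil$ then causes a miss. ∎

**Example 1.** Free time can no longer be contracted in this way when it is left by $m+1$ tasks. Take $m=2$ and three tasks with $(C,T)=(3,4),(3,4),(1,4)$, in order of priority. Release the first and third at dates $4i$, and the second at dates $4i+\frac12$. The third task executes in $[4i,4i+\frac12)$ and $[4i+3,4i+\frac72)$, and the frequency is $\frac18$.

Discrete runs are the paths of a finite graph, so their least frequency is attained by an ultimately periodic run. The tasks supply at most $\frac74$ units of work per time unit, so frequency $\frac18$ would force all three to be released every $4$ units. But an integer offset between the first two then gives frequency at least $\frac14$. The discrete minimum is thus larger than $\frac18$.

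## 3 Frequencies of runs with $m+1$ tasks

In this section we encode probabilistic automata into frequencies, through an intermediate model of flows. We use the following result, due to Paz [16] and stated in this form in [9]:

> Given a probabilistic automaton $\mathcal A$ with transition probabilities in $\{0,\frac12,1\}$, it is undecidable whether some word is accepted with probability greater than $\frac12$.

We call $\mathcal A$ *positive* if such a word exists. Proofs sketched in this section are given in full in the appendix.

### 3.1 Gate networks

**Definition 3.** A *network* has finitely many nodes and gates. A gate is a *comparator* or a *selector*, and consists of two arcs $a$ and $b$. Every arc has a head node, and the arcs of a comparator also have a tail node. Each node $v$ is an end of some arc and has a rational *supply* $c_v$. Its *room* $\rho_v$ is $c_v$ plus the number of arcs with head $v$, and we require $\rho_v\ge0$.

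At step $t$, an arc $a$ takes an amount $u_a(t)\ge0$ from its tail, with $u_a(t)=0$ if it has none. It delivers a real amount $x_a(t)\le1$ to its head at step $t+1$.

A *flow of length $n$* consists of such amounts, including initial values $x_a(0)$, and of an *error* $\varepsilon\ge0$ for each node and each gate at each step $1\le t\le n$. They must satisfy

$$
\begin{array}{ll}
\text{node } v: & \sum_{\text{tail}(a)=v}u_a(t)\le c_v+\sum_{\text{head}(a)=v}x_a(t-1)+\varepsilon,\\[2pt]
\text{comparator:} & x_a(t)\le u_a(t)+\varepsilon,\qquad x_b(t)\le\min(u_a(t),u_b(t))+\varepsilon,\\[2pt]
\text{selector:} & \min(x_a(t),x_b(t))\le\varepsilon .
\end{array}
$$

A flow is *exact* if every comparator has $0\le u_b=x_b\le u_a=x_a\le1$ and every selector delivers $(1,0)$ or $(0,1)$. An exact flow may still have errors at nodes.

**Lemma 2 (From $\mathcal A$ to a network).** *From $\mathcal A$ one can compute a network $\mathcal N$, a rational $\lambda\in(0,1)$ and an integer $B\ge0$ such that:*

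1. *if $\mathcal A$ is positive, some infinite exact flow has average error per step less than $\lambda$;*
2. *otherwise, every flow of length $n$ has total error at least $\lambda n-B$.*

*Proof (Sketch).* Comparators can copy, halve and take minima, and nodes can add. The network applies to a distribution the letters chosen by selectors. It earns $\frac12$ in a round where it continues, and the acceptance probability in a round where it restarts. Earnings reduce the error of one output node. They are halved so many times beforehand that errors elsewhere never pay off. ∎

### 3.2 The task system

We build a system $\mathcal S$ of $m$ *top tasks* and one task of lower priority, the *filler*. Top jobs are never delayed. A *gap* of a top task is a maximal interval in which it does not execute, and has length at least $T-C$. An instant lying in two gaps is free. An instant lying in exactly one gap is free unless the filler has a pending job.

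In the intended runs, three top tasks are idle together once every $P$ time units. We call these intervals *walls*, and the intervals between them *bins*. In each bin, the filler covers disjoint gaps of total length up to $Q$.

Each arc is represented by tasks that must delay their releases by a fixed total amount in order to reach their next wall. The flow on the arc is the part of this delay spent in the bin that represents its tail.

**Layout.** Positions are measured in units of $P$. Wall $i$ is at position $i$, and bin $i$ lies between positions $i$ and $i+1$. The layout has period $N$, which corresponds to two steps of the network. For each parity $\pi\in\{0,1\}$ we create the following *marks*, with nominal positions modulo $N$:

- a mark for each node, at $\pi N/2$;
- an *anchor* for each gate, at $\pi N/2-N/4$;
- an *early* and a *late* mark for each arc, at $\pi N/2$ and $(\pi+1)N/2$.

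There is one *gate task* for each arc and each parity $\pi$. Its anchor is that of its gate for parity $\pi$. Its *ports* are its early and late marks, the mark of its head for parity $1-\pi$, and the mark of its tail, if any, for parity $\pi$. Let $G$ be the number of gate tasks.

**Lemma 3 (Layout).** *One can compute $N\equiv1\pmod{12}$, distinct integer positions $\mathrm{pos}(z)$ modulo $N$ for the marks, and a number $k_j=3p_j$ for each gate task $j$, with the following properties. The $p_j$ are distinct primes not dividing $6N$, and $10G<k_j\le N/(8G)$. Moreover, setting $Y_j=\mathrm{pos}(\text{anchor of }j)+(N/k_j)\mathbb Z$:*

- **(L1)** *each mark is within $N/50$ of its nominal position;*
- **(L2)** *if $z$ is a port of $j$, then $Y_j$ meets $(\mathrm{pos}(z),\mathrm{pos}(z)+1)$;*
- **(L3)** *if $z$ is neither a port nor the anchor of $j$, then $Y_j$ is at distance at least $2$ from $\mathrm{pos}(z)$.*

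The set $Y_j$ lists the intended positions of the gaps of $j$. The *bin of a mark* $z$ is bin $\mathrm{pos}(z)$.

The *span* of a gate at step $t$ runs from the occurrence $\omega$ of its anchor near $tN/2-N/4$ to $\omega+N$. The two tasks with this anchor have common positions $\omega+N/3$ and $\omega+2N/3$. We call the bins containing them the *meeting bins*. By (L1), the early and tail ports come before the first meeting bin, and the late and head ports come after the second.

**Parameters.** Let $m=2N+G+3$, $d=(N-1)/4$, and
$$K=B+50,\quad g=\max_v\rho_v+6mK,\quad \Theta=(G+2)g,$$
$$Q=2^{N+2}\Theta,\quad W=100Q,\quad P=(NW)^3 .$$

Each bin has a *slack*. It is $\rho_v$ for the bin of a mark of node $v$. For the early and late marks of an arc it is given by the table below, which also defines the *demand* $\Delta$ of the arc. All other bins have slack $0$.

| arc | early slack $s^-$ | late slack $s^+$ | demand $\Delta$ |
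|---|---|---|---|
| comparator, $a$ | $g$ | $0$ | $g+1$ |
| comparator, $b$ | $0$ | $g$ | $g+1$ |
| selector, $a$ or $b$ | $g$ | $g-1$ | $g$ |

Let $R_i$ be the slack of bin $i$, plus $g$ for each $j$ such that $Y_j$ meets $(i,i+1)$. Then $R_i\le(G+1)g$. For $0\le s<N$, let $\mu_s=2^{s-1}+2^s+2^{s+1}$, with exponents taken modulo $N$. The top tasks are as follows.

| task | period $T$ | minimal gap $T-C$ |
|---|---|---|
| three wall tasks | $P$ | $W$ |
| spine $s$, for $0\le s<N$ | $NP/4$ | $2^s\Theta$ |
| pad $s$, for $0\le s<N$ | $NP/2$ | $Q-\mu_s\Theta-R_{sd}$ |
| gate task $j$ | $(NP-W+g-\Delta)/k_j$ | $g$ |

Pads and spines serve to use up the budget of the filler in bin $i$, except for $R_i$. The filler has $C=Q$ and $T=P$. Deadlines play no role until Section 4. We set
$$\eta=(W+2\lambda/N)/P .$$

### 3.3 From flows to runs, and back

**Lemma 4 (From $\mathcal N$ to $\mathcal S$).** *If $\mathcal A$ is positive, then $\mathcal S$ has a run of frequency less than $\eta$. In this run the filler is released at all dates $iP$. For all large $i$, every top task executes at date $iP$, and some pad is released at $iP-Q$.*

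*Proof (Sketch).* A gate task lengthens its gap by $x_a(t)$ in the bin of its tail, and by $1-x_a(t)$ in the bin of its head. The gate constraints keep the gaps disjoint in the meeting bins. The free time in bins is then bounded by the errors of the flow. ∎

**Lemma 5 (From $\mathcal S$ to $\mathcal N$).** *If $\mathcal A$ is not positive, then $|\mathsf{Free}\cap J|\ge\eta|J|-5P$ for every run of $\mathcal S$ and every bounded interval $J$.*

*Proof (Sketch).* In a shortest counterexample, walls are well formed and each bin contains little free time. Pads and spines then fit in only one way, up to translation and time reversal. This forces the gate tasks into their intended positions. Their gaps define a flow whose total error is at most the free time in bins, contradicting Lemma 2. ∎

Together, these two lemmas give the following result.

**Theorem 2.** *Given $m$, a system of $m+1$ tasks with fixed priorities and a rational $\eta$, it is undecidable whether some run has frequency less than $\eta$.*

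## 4 Schedulability problems

We now add to $\mathcal S$ a last task $\tau_*$, with $T_*=P$ and $C_*=\eta P$.

**Fixed priorities.** The next theorem shows that neither Theorem 1 nor the decidability result of [17] extends by one step.

**Theorem 3.** *Schedulability under global fixed priorities is undecidable. This holds for $m+2$ tasks on $m$ processors, with $D=T$ for all tasks but the one of lowest priority.*

*Proof.* Give every task of $\mathcal S$ the deadline $D=T$. Give $\tau_*$ the lowest priority and the deadline $P+5P/\eta$. Top jobs meet their deadlines.

Any interval of length $P-W+Q$ contains at least $Q$ units of idle time of a given wall task. By induction, every filler job therefore completes within $P-W+Q<P$ of its release. By Lemmas 1, 4 and 5, $\tau_*$ can miss a deadline if and only if $\mathcal A$ is positive. ∎

**Earliest deadline first.** Under EDF, a late job of $\tau_*$ could overtake the filler and catch up. We choose deadlines so that another job fails before this can happen.

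**Theorem 4.** *Schedulability under global EDF is undecidable, and so is schedulability under deadline-monotonic priorities. Both hold for $m+2$ tasks on $m$ processors.*

*Proof.* Give each top task the deadline $D=C$, which is less than $NP/2$. Give the filler and $\tau_*$ the deadlines
$$D_f=NP/2+P-W+Q,\qquad D_*=D_f+P+5P/\eta .$$
The priorities of Theorem 3 can be taken deadline-monotonic, and its proof still applies. We turn to EDF.

Suppose that $\mathcal A$ is not positive, and consider the fixed-priority schedule of any run. At any instant $t$, pending top jobs have deadlines before $t+NP/2$. A pending filler job has its deadline in $(t+NP/2,\,t+D_f]$. Pending jobs of $\tau_*$ have deadlines after $t+D_f$, by Lemmas 1 and 5. This schedule is therefore the EDF schedule, and it meets all deadlines.

Suppose that $\mathcal A$ is positive. Take the run of Lemma 4, and release $\tau_*$ periodically, with execution time $C_*$ and with deadlines in $P\mathbb Z+NP/2-W/2$. Assume that EDF meets all deadlines. Then top jobs execute without interruption, since $D=C$.

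For large $i$, the top tasks occupy all processors at date $iP$. One of their jobs is the pad job released at $iP-Q$, whose deadline exceeds $iP+NP/2-2Q$. No pending job of $\tau_*$ has an earlier deadline. Hence every job of $\tau_*$ pending in $[iP,(i+1)P)$ has deadline at least
$$(i+1)P+NP/2-W/2\;>\;iP+D_f .$$
Each filler job completes in the next wall at the latest, and by this inequality it has priority over $\tau_*$. From some date on, $\tau_*$ thus executes only at free instants of the run of Lemma 4. Its backlog is unbounded, a contradiction. ∎

**Remark 1.** Since discrete runs can be analysed, no algorithm computes from a system an integer $q$ such that runs on the grid $\frac1q\mathbb Z$ suffice to decide its schedulability.

## 5 Conclusion

We have studied the schedulability of sporadic tasks in dense time through the frequency of free instants. For $m$ tasks, free time can be contracted to corner points, which decides fixed-priority systems of $m+1$ tasks. One more task makes the frequency problem undecidable. As a consequence, there is no exact schedulability test for global fixed priorities or global EDF with arbitrary deadlines.

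Two questions are left open. Our EDF instances contain two tasks with $D>T$, so we do not settle EDF when all deadlines are at most the periods. Our number of processors also grows with the instance, and the case of two processors remains to be studied.

## Technical appendix

### Proofs for Section 3.1

**Proof of Lemma 2.** Let $\mathcal A$ have $q$ states, column-stochastic matrices $M_\sigma$, initial unit vector $\iota$ and accepting row vector $f$. A word $w$ is accepted with probability $fM_w\iota$.

*The program.* One *round* transforms a vector $x\in\mathbb R^q$ and produces a reward $y$. Minima are componentwise, and `select` returns $(1,0)$ or $(0,1)$.

1. For each letter $\sigma$ in turn, set $(\beta_0,\beta_1):=$ `select` and $x:=\min(x,\beta_0)+M_\sigma\min(x,\beta_1)$.
2. Set $(\beta_0,\beta_1):=$ `select`, then $y:=\beta_0/2+f\min(x,\beta_1)$ and $x:=\min(x,\beta_0)+\beta_1\iota$.

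On substochastic vectors, a round applies some word $w$. It then either continues with reward $\frac12$, or restarts from $\iota$ with reward $fM_wx$. All intermediate values lie in $[0,1]$.

*The network.* The *value* of a node is its supply plus the amounts delivered to it. Supplies are $0$ unless stated otherwise. The operations are implemented as follows, with each unused arc leading to a fresh node.

- A *sum* is a node with several incoming arcs.
- A *choice* is a selector.
- A *minimum* is the arc $b$ of a comparator whose tails are the two arguments.
- A *half* is the arc $b$ of a comparator with both tails at the argument.
- Two *copies* are the arcs of a comparator whose tail for $a$ is the argument and whose tail for $b$ is a fresh node of supply $1$.

In any flow, the result of an operation is at most its correct value plus the errors of its gate and tail nodes. For a half, this follows from $x_b\le(u_a+u_b)/2+\varepsilon$. For arguments in $[0,1]$, an exact flow attains the correct value without error.

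Insert copies so that every value is read at most once and the program is layered, with some depth $h$. Identify the nodes holding the new vector $x$ with those holding the old one. A round now starts at every step $t$. It reads $x(t)$ and produces $x(t+h)$ and $y(t+h)$. Let $\delta_t$ be its total error; distinct rounds involve distinct error terms.

In any flow, each selector delivers at most $(1,0)$ or $(0,1)$, up to its error. Fix these choices. Bound $\min(x,\beta)$ by $x$ when $\beta$ is nominally $1$, and by $\beta$ when it is nominally $0$. The remaining operations are linear with non-negative coefficients. Hence there is a computable $A$ such that, in each round and for some word $w$, one of the following holds up to $A\delta_t$ in each coordinate:
$$x(t+h)\le M_wx(t)\ \text{ and }\ y(t+h)\le\tfrac12,$$
$$x(t+h)\le\iota\ \text{ and }\ y(t+h)\le fM_wx(t).$$

Choose $\nu\ge1$ with $2^\nu\ge(q+1)A$. Pass $y$ through $\nu$ halvings into an output node of supply $-1$. The errors along this chain, including that of the output node, add up to at least $1-2^{-\nu}y$. An exact flow attains this bound. Set $\lambda=1-2^{-\nu-1}$.

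*Positive case.* In each of the $h$ interleaved sequences of rounds, repeatedly read a word of probability greater than $\frac12$ and restart. The average reward exceeds $\frac12$, so the average error is less than $\lambda$.

*Other case.* Let $\Phi(x)=\sup_w fM_wx^+$, where $x^+$ is the positive part of $x$. This function is non-negative, monotone and $1$-Lipschitz for the $\ell_1$ norm. Moreover $\Phi(M_wx)\le\Phi(x)$ and $\Phi(\iota)\le\frac12$. Both alternatives above therefore give
$$y(t+h)+\Phi(x(t+h))\le\tfrac12+\Phi(x(t))+2^\nu\delta_t .$$
Also $\Phi(x(t))\le\alpha$, where $\alpha$ is the number of arcs. Put $n'=n-h-\nu$; the claim below is trivial if $n'\le0$. Summing over $1\le t\le n'$, the total error is at least
$$\sum_t\delta_t+n'-2^{-\nu}\Big(\frac{n'}2+h\alpha+2^\nu\sum_t\delta_t\Big)\ \ge\ \lambda n'-h\alpha .$$
We take $B=h\alpha+h+\nu$. ∎

### Proofs for Section 3.2

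**Proof of Lemma 3.** Give each mark $z$ its own prime $\ell_z>100G$. Choose a fraction $\zeta_z$ of exact denominator $\ell_z$ within $1/50$ of the nominal position of $z$ divided by $N$. Let $L=\prod_z\ell_z$, let $N=L^{2e}$ with $e$ to be chosen, and put $\mathrm{pos}(z)=N\zeta_z$. Then $N\equiv1\pmod{12}$, the positions are distinct, and (L1) holds.

For a gate task $j$, we require, modulo $1$,
$$
k_j\zeta_z\equiv\begin{cases}1/\ell_z&\text{if $z$ is its anchor,}\\ -1/\ell_z&\text{if $z$ is one of its ports,}\\ \lfloor\ell_z/2\rfloor/\ell_z&\text{otherwise.}\end{cases}
$$
These conditions prescribe an invertible class for $p_j$ modulo $L$. By the prime number theorem for arithmetic progressions, for large $e$ there are distinct primes $p_j>L$ in these classes with $N/(16G)\le k_j\le N/(8G)$. They can be found by search.

Let $o$ be the anchor of $j$. Then $Y_j-\mathrm{pos}(z)=(N/k_j)\big(k_j\zeta_o-k_j\zeta_z+\mathbb Z\big)$. If $z$ is a port, this set contains $(N/k_j)(1/\ell_o+1/\ell_z)$, which lies in $(0,1)$. If $z$ is neither a port nor the anchor, the fractional part of $k_j\zeta_o-k_j\zeta_z$ lies in $[\frac14,\frac34]$. The distance is then at least $N/(4k_j)\ge2$. ∎

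We will use three further properties of the layout.

- **(L4)** The only integers in $Y_j$ are the occurrences of its anchor. Its other points are at distance at least $1/(4k_j)\ge2/N$ from $\frac14\mathbb Z$.
- **(L5)** Two points of $Y_j$ and $Y_{j'}$, with $j\ne j'$, are at least $1/N^2$ apart, unless the tasks have the same anchor $\omega$ and the points coincide in $\omega+(N/3)\mathbb Z$.
- **(L6)** The two bins adjacent to an anchor have $R_i=0$. A meeting bin has slack $0$ and contains no point of a task with another anchor.

Property (L4) holds because $k_j$ is odd and coprime to $N$. For the other two, note that every $Y_j$ is invariant under translation by $N/3$. By (L3), it thus stays at distance at least $2$ from $\omega+(N/3)\mathbb Z$ for any other anchor $\omega$. With (L1), (L2) and $N/k_j\ge8$, this gives (L6). Finally, distinct points differ by at least $1/(k_jk_{j'})$. A common point lies in $\frac13\mathbb Z$ because $p_j\ne p_{j'}$, and hence in $\omega+(N/3)\mathbb Z$ for the anchor $\omega$ of $j$. This gives (L5).

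### Proofs for Section 3.3

**Proof of Lemma 4.** Take the exact flow of Lemma 2, and give all jobs maximal execution times. We ignore an initial transient, which does not affect the frequency.

Release the wall tasks and the filler at all dates $iP$. Wall $i$ is then $[iP-W,iP)$, and bin $i$ is $[iP,(i+1)P-W)$.

Release spine $s$ at the dates $\big((s-2)d+(N/4)\mathbb Z\big)P$, and pad $s$ at the dates $\big((s-2)d+(N/2)\mathbb Z\big)P-Q$. In each period $NP$, each of them has one gap inside a wall. Since $N=4d+1$, the other gaps of spine $s$ lie in bins $(s-1)d$, $sd$ and $(s+1)d$, and that of pad $s$ lies in bin $sd$. As $d$ is invertible modulo $N$, every bin $i$ receives four disjoint gaps of total length $Q-R_i$, and every wall contains a gap of some pad.

For a span starting at $\omega$ at step $t$, release each of its two gate tasks at $\omega P$, and then $k_j-1$ more times. Each gap between these jobs has length $g$, increased in the bins of the ports as follows.

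- For an arc of a comparator with flow $x$, add $s^-$ at the early mark, $x$ at the tail, $1-x$ at the head and $s^+$ at the late mark.
- For an arc of a selector delivering $1$, add $g$ at the early mark.
- For an arc of a selector delivering $0$, add $1$ at the head and $g-1$ at the late mark.

The additions total $\Delta$. The last job thus completes at $(\omega+N)P-W$, and the next gap is exactly a wall. Every gap is within $2W$ of its intended position.

By (L4) and (L5), gaps inside bins can overlap only in meeting bins. There, the product $p_jT_j$ is the same for both tasks, so their gaps are offset by the difference of their earlier additions. This difference is $g+x_a-x_b\ge g$ for a comparator, and $\pm g$ for a selector. All gaps inside bins are therefore disjoint.

The filler covers the first $Q$ units of these gaps, and completes in the next wall at the latest. The free time in a bin is thus the excess of the additions over the slack. For the bin of a node this is at most the error of the node, and for other bins it is zero. Each period $NP$ has $NW$ units of free time in walls and covers two steps. The frequency is therefore less than $(NW+2\lambda)/(NP)=\eta$. ∎

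**Proof of Lemma 5.** Fix a run, and let $H$ be the union of all gaps. The filler executes at every instant of $H$ at which it has a pending job. As shown in the proof of Theorem 3, each of its jobs completes within $P$. So it executes for at most $Q(\ell/P+2)$ in an interval of length $\ell$.

Let $r_0<r_1<\cdots$ be the releases of the first wall task. The *slot* $S_i$ is $[r_{i-1}+P/2,\,r_i+P/2)$, and its *excess* is $\xi_i=|\mathsf{Free}\cap S_i|-\eta|S_i|$.

**Lemma A.** *Every slot has $\xi_i\ge-3/N$. If $\xi_i<Q$, then $|S_i|\le P+W/10$ and $|H\cap S_i|\le1.1\,W$. In that case each wall task has a release within $W/10$ of $r_i$, and if $e_i$ is the median of these three releases, then $[e_i-W,e_i)$ is free.*

*Proof.* Write $|S_i|=P+w$ and $|H\cap S_i|=W+X$. The gap ending at $r_i$ shows that $X\ge w\ge0$. Subtracting the execution of the filler gives
$$\xi_i\ge W+X-Q(3+w/P)-\eta(P+w)\ge X/2-4Q .$$
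So $\xi_i\ge Q$ unless $X<10Q=W/10$, which we now assume.

Each other wall task is idle for at least $W$ in $[r_i-P/2,r_i+P/2)\subseteq S_i$. One of its gaps therefore meets $[r_i-W,r_i)$. This gap has length at least $W$, of which at most $X$ lies outside that interval. So it ends within $X$ of $r_i$.

The interval $[e_i-W,e_i)$ lies in a gap of the median task and is covered by gaps of the other two. It is thus free, and $\xi_i\ge W-\eta(P+W/10)\ge-3/N$. ∎

An interval $J$ consists of whole slots and at most two other pieces, whose interiors contain no date $r_i+P/2$. In such a piece, of length $\ell$, the first wall task executes for at most $P$. The piece thus has at least $\ell-P-Q(\ell/P+2)\ge\eta\ell-2P$ units of free time. It therefore suffices to prove that consecutive slots always have total excess greater than $-K$.

Suppose not, and take a shortest sequence of consecutive slots $S_1,\dots,S_n$ with total excess at most $-K$. Lemma A gives $n\ge KN/3>16N$. By minimality, the slots before $S_i$ and those after $S_i$ each have total excess greater than $-K$. Hence $\xi_i<K<Q$ for all $i$, and Lemma A applies throughout.

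*Walls and bins.* We have $e_{i+1}\ge e_i+P$. Define bin $i$ as $[e_i,e_i+P-W)$, and wall $i+1$ as $[e_i+P-W,e_{i+1})$. Walls have length between $W$ and $2W$.

Walls are free. Indeed, two wall tasks have completed their jobs at $e_i+P-W$, and none is released again before $e_{i+1}-W$. Lemma A covers the remaining part.

Let $\mathrm{cost}(i)$ be the free time in bin $i$. A slot has at most $K+1$ units of free time outside walls, so $\mathrm{cost}(i)\le3K$.

Put $V=e_n-e_1-(n-1)P\ge0$. The $n$ slots have total length at most $nP+V+W$, and contain at least $nW+V+\sum_i\mathrm{cost}(i)$ units of free time. Therefore
$$\sum_i\xi_i\ \ge\ \sum_i\mathrm{cost}(i)-2\lambda n/N-1. \tag{1}$$

A filler job executing in bin $i$ is released after $e_i-Q$, since otherwise it would complete in wall $i$. So at most one filler job executes in the bin. This has two consequences.

- **(F1)** The bin contains an interval $I$ with $|I\cap H|\le Q$, outside which every instant of $H$ in the bin is free.
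- **(F2)** The gaps contained in the bin have total length at most $Q+3mK<Q+g$.

*Positions.* Call a bin *inner* if it is at least $N$ bins away from both ends of the sequence. Call $4N$ consecutive inner bins a *window*.

Let $k$ be $2$ for a pad, $4$ for a spine and $k_j$ for a gate task. By Lemma A, gaps in the region considered have length at most $3W$. Consecutive releases of the task thus differ from $NP/k$ by at most $3W$.

Throughout a window, the walls are therefore within $20NW$ of the integer positions, for a suitable origin of time. Likewise, the gaps of each task are within $20NW$ of the positions in some set $\varphi+(N/k)\mathbb Z$, with one gap per position. Such deviations are negligible compared with $1/N^2$ units of position, which is $NW^3$ units of time.

Call a position *interior* if its distance to $\mathbb Z$ is at least $1/(2N)$. Its gap then lies inside a bin. Since $k\le N$ is coprime to $N$, at most one of the $k$ positions modulo $N$ is not interior.

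**Lemma B.** *Up to renumbering the bins and reversing time, every inner bin $i$ contains four gaps of pads and spines, of total length at least $Q-R_i$. Their positions are within $1/(2N)$ of $i+\frac14$, $i+\frac12$, $i+\frac12$ and $i+\frac34$.*

*Proof.* Work in one window, modulo $N$. A gap of a pad is longer than $3Q/4$, so by (F2) no bin contains two. There are $N$ pads, each with an interior position. Hence each pad $s$ has exactly one, in some bin $\chi(s)$, and $\chi$ is a bijection.

By (F2), the minimal gaps of the spines with an interior position in bin $\chi(s)$ add up to less than $(\mu_s+1)\Theta$. Being multiples of $\Theta$, they add up to at most $\mu_s\Theta$. Each spine has at least three interior positions, in distinct bins, and $\sum_s\mu_s=3\sum_s2^s$. So equality holds everywhere, and each spine has exactly three interior positions. By uniqueness of binary expansions, bin $\chi(s)$ contains the spines $s-1$, $s$ and $s+1$.

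The fourth position of a spine is within $1/(2N)$ of an integer $z$. Its three bins are thus $z+d$, $z+2d$ and $z+3d$, at fractional positions close to $\frac14$, $\frac12$ and $\frac34$. Similarly, the interior position of a pad is close to the middle of its bin.

The bins $\chi(s)$ and $\chi(s+1)$ belong to two different such triples, those of the spines $s$ and $s+1$. Hence $\chi(s+1)-\chi(s)=\pm d$, and the sign is constant because $\chi$ is injective. Overlapping windows agree on the bins of the pads, so the same $\chi$ holds for all inner bins. After a renumbering and possibly a reversal of time, $\chi(s)=sd$. ∎

From now on we use only the lengths and positions of walls, bins, jobs and gaps, and properties (F1) and (F2). These facts are unaffected by reversing time.

**Lemma C.** *In inner bins, the gaps of each gate task $j$ are within $60NW$ of the positions in $Y_j$. The gap at an anchor $\omega$ meets wall $\omega$, provided both adjacent bins are inner.*

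*Proof.* Work in one window, where the positions of $j$ are $\varphi+(N/k_j)\mathbb Z$. By Lemma B and (F2), no gap of $j$ lies inside a bin with $R_i=0$. So each interior position of $j$ shares its bin with a non-integer point of some $Y_{j'}$.

Fix $j'\ne j$. Modulo $N$, the differences between positions of $j$ and points of $Y_{j'}$ form a progression of step $N/(3p_jp_{j'})$, with each value attained three times. At most $2k_jk_{j'}/N+3$ pairs are therefore at distance less than $1$. Summing over $j'$ gives at most $k_j/4+3G<k_j-1$ pairs.

Some interior position of $j$ thus shares its bin with a point of $Y_j$. So the positions of $j$ are $Y_j+\vartheta$, with $|\vartheta|\le1-1/N$. The gap at $\omega+\vartheta$ does not reach the walls $\omega\pm1$. By (L6), it cannot lie inside bin $\omega-1$ or bin $\omega$. It therefore meets wall $\omega$, and $|\vartheta|P\le40NW$. ∎

The *waiting* of a gate task in a bin containing one of its gaps is the length of that gap minus $g$.

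**Lemma D.** *In an inner bin, the total waiting of the gate tasks is at most the slack plus the cost. If a gap at an anchor extends into an adjacent inner bin, the part inside that bin has length at most the cost of the bin.*

*Proof.* The gaps near $i+\frac14$ and $i+\frac34$ are longer than $3K$. So the interval $I$ of (F1) meets both of them, and contains everything between them.

Consider the four gaps of Lemma B together with the gaps of gate tasks contained in the bin. By Lemma C, (L4) and (L5), no three of them overlap. Two can overlap only near $i+\frac12$ or, in a meeting bin, near $i+\frac13$ or $i+\frac23$. All overlaps thus lie in $I$.

The total length of these gaps is the measure of their union plus that of their overlaps. The union has measure at most $Q$ inside $I$. Its part outside $I$ and the overlaps are disjoint sets of free instants. The total length is therefore at most $Q+\mathrm{cost}(i)$. Subtracting $Q-R_i$, and $g$ for each gate task, proves the first claim.

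For the second claim, $R_i=0$ by (L6). Apply the same argument to the four gaps and the part in question. ∎

*Extracting a flow.* Consider a span from $\omega$ to $\omega+N$, at step $t$, whose bins and two neighbouring bins are inner. For each of its two tasks, let $u$ be its waiting at its tail, or $0$ if there is no tail. Let $1-x$ be its waiting at its head.

By (L2) and (L3), the gate tasks present in the bin of a node are exactly those having it as a port. Lemma D then gives the node inequality, with the cost of that bin as the error.

Define the error $\varepsilon$ of the gate as the sum of:

- the costs of the first and last bins of the span;
- the costs of its two meeting bins;
- the costs of the bins of its four early and late marks;
- the waiting of its two tasks in all other bins of the span, apart from bins of nodes.

By (L3), (L6) and Lemma D, the errors of all nodes and gates add up to at most $\sum_i\mathrm{cost}(i)$. In particular $\varepsilon\le3KN$.

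It remains to check the gate inequalities. Let $t_0$ be the end of wall $\omega$, and $t_1$ the start of wall $\omega+N$. Then $t_1-t_0\ge NP-W$. Let $\gamma$ be the cost of the first meeting bin.

For $j\in\{a,b\}$, let $E_j$ be the waiting of $j$ before that bin, plus the length of the part of its initial gap lying after $t_0$. Let $L_j$ be its waiting after that bin, plus the length of the part of its final gap lying before $t_1$. By Lemma D, for all $j,j'\in\{a,b\}$,
$$E_j+L_{j'}+\gamma\ \le\ u_j+s_j^-+(1-x_{j'})+s_{j'}^++\varepsilon . \tag{2}$$

Both tasks have the same value $U=p_jT_j=(NP-W+g-\Delta)/3$. Within the span, task $j$ has $p_j$ jobs before the first meeting bin and $2p_j$ after it, each of length at most $T_j-g$. Its gap in that bin therefore starts no later than
$$t_0+U-g+E_j,$$
and ends no earlier than
$$t_1-2U+g-L_j\ \ge\ t_0+U+\Delta-L_j .$$
This gap has length at most $g+\gamma$ by Lemma D. Hence
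$$E_j+L_j+\gamma\ge\Delta\qquad(j=a,b). \tag{3}$$

The two gaps have length at least $g$, and their overlap is free, so it has length at most $\gamma<g$. One of them thus ends at most $\gamma$ after the other starts. Hence
$$E_a+L_b+\gamma\ge\Delta+g\qquad\text{or}\qquad E_b+L_a+\gamma\ge\Delta+g . \tag{4}$$

For a selector, (2) and (4) give $x_b\le\varepsilon$ or $x_a\le\varepsilon$.

For a comparator, (2) and (3) give $x_a\le u_a+\varepsilon$ and $x_b\le u_b+\varepsilon$. The second alternative of (4) would give
$$2g+1\le u_b+(1-x_a)+\varepsilon\le2\max_v\rho_v+6K+3KN,$$
which is false. So the first alternative holds, and (2) yields $x_b\le u_a+\varepsilon$.

The spans considered thus define a flow of length at least $2n/N-10$, with total error at most $\sum_i\mathrm{cost}(i)$. By Lemma 2 and (1),
$$\sum_i\xi_i\ \ge\ \lambda(2n/N-10)-B-2\lambda n/N-1\ \ge\ -B-11\ >\ -K .$$
This contradicts the choice of $S_1,\dots,S_n$, and proves Lemma 5. ∎
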